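\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,multicol,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ded}{ded}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\C}{\mathbb{M}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{On gaps and examples for non-forking spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-forking spectrum of a countable theory measures how many types over
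a large model can be non-forking over a small one. Chernikov, Kaplan and
Shelah found several gaps among its possible values, and realized eleven
functions as spectra.

We give a short proof of their theorem. The spectrum $2^{2^{\kappa}}$, whose
existence shows that bounded non-forking does not imply NIP, turns out to be
that of the generic partial order. The five larger examples are instances of
one Fra\"{\i}ss\'e limit, in which we determine all non-forking $1$-types
over models. The three upper gaps come from one counting argument and the
Erd\H{o}s--Rado theorem.
\end{abstract}

\maketitle

\section{Introduction}

In a stable theory, a type over a model has exactly one non-forking extension
to any larger model. In an NIP theory it has boundedly many, and in the
random graph it may have as many as there are types. To study the range
between these extremes, Chernikov, Kaplan and Shelah \cite{CKS} introduced
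the \emph{non-forking spectrum} of a countable complete theory $T$. For
infinite cardinals $\kappa\leq\lambda$ it is
\[
f_T(\kappa,\lambda)=\sup\bigl\{\,|S^{\nf}(N,M)| \bigm|
M\preceq N\models T,\ |M|\leq\kappa,\ |N|\leq\lambda\,\bigr\},
\]
where $S^{\nf}(N,M)$ consists of the $1$-types over $N$ which do not fork
over $M$.

The diagonal $f_T(\kappa)=f_T(\kappa,\kappa)$ is the stability function,
classified by Shelah and Keisler. Write $\cut(I)$ for the number of initial
segments of a linear order $I$, and let
$\ded\kappa=\sup\{\cut(I)\mid |I|\leq\kappa\}$. We need the following part of
the classification.

\begin{fact}[\cite{Sh71,Kei}]\label{fac:stable}
The stability functions of countable stable theories are exactly $\kappa$,
$\kappa+2^{\aleph_0}$ and $\kappa^{\aleph_0}$. If $T$ is unstable, then
$f_T(\kappa)\geq\ded\kappa$ for every $\kappa$.
\end{fact}

Our purpose is to give a simpler proof of the main result of \cite{CKS}. We
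keep the numbering used there, with a question mark for each interval about
which nothing is asserted. By $\lambda\gg\kappa$ we mean
$\lambda\geq\beth_{\omega_1}(\kappa)$.

\begin{mainthm}[Chernikov, Kaplan and Shelah]
Consider the following list of functions of $\lambda\gg\kappa$.
\begin{multicols}{4}
\begin{enumerate}
\item $\kappa$
\item $\kappa+2^{\aleph_0}$
\item $\kappa^{\aleph_0}$
\item $\ded\kappa$
\item ?
\item $(\ded\kappa)^{\aleph_0}$
\item $2^{2^{\kappa}}$
\item $\lambda$
\item $\lambda^{\aleph_0}$
\item ?
\item $\lambda^{<\beth_{\omega_1}(\kappa)}$
\item $\ded\lambda$
\item ?
\item $(\ded\lambda)^{\aleph_0}$
\item ?
\item $2^{\lambda}$
\end{enumerate}
\end{multicols}
\begin{itemize}
\item[(A)] Let $g$ and $h$ be functions with consecutive numbers, and let $T$
be countable and complete. If $f_T(\kappa,\lambda)>g(\kappa,\lambda)$ for
some pair $\lambda\gg\kappa$, then
$f_T(\kappa,\lambda)\geq h(\kappa,\lambda)$ for all pairs $\lambda\gg\kappa$.
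\item[(B)] For each function $g$ in the list other than (11), there is a
countable complete $T$ with $f_T(\kappa,\lambda)=g(\kappa,\lambda)$ for all
$\lambda\gg\kappa$.
\end{itemize}
\end{mainthm}

Adler \cite{Ad} had asked whether bounded non-forking characterizes NIP. It
does among $\mathrm{NTP}_2$ theories \cite{CK}, and an example of (7) shows
that it does not in general.

Part (A) is proved in Section \ref{sec:gaps}. The gaps up to (7) follow from
classical facts on stable and NIP theories, as in \cite{CKS}. For the other
three we use \emph{splitting chains}, a variant of the non-forking patterns
of \cite{CKS}. Their definition mentions no indiscernible sequences, so they
can be found inside the given model. This removes the tower of saturated
extensions in the original counting argument, together with the cardinal
arithmetic needed to control its size. The tree of conjugate types in Lemma
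\ref{lem:many} is taken from \cite{CKS}, and so is the idea of applying
Morley's method \cite{Mor} to the last gap. We carry that method out
directly, in place of quoting a two-cardinal theorem for
$L_{\omega_1,\omega}$.

The larger simplification is in part (B), proved in Section
\ref{sec:examples}. In \cite[Section 5]{CKS}, examples of (7), (8) and (12)
are obtained by three applications of \emph{circularization}, which makes
formulas fork by repeatedly adding circular orders on their solution sets. A
separate product construction then gives (9) and (14).

We show that (7) requires no construction: the generic partial order is an
example, and the proof takes one paragraph. We have not found this
observation in the literature. For the larger values we keep the idea of
circularization, but we order only single elements, and we name each circular
order by a point of a new sort. A point of the original structure then never
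names an order, and the types that we wish to keep belong to none of the
circles. So we need no results on how dividing and non-dividing pass from one
stage of the iteration to the next. One amalgamation lemma suffices, and the
same argument gives (8), (9), (12), (14) and (16).

No result of \cite{CKS} is used. Its other theorems, on $\mathrm{NTP}_2$, on
types in several variables and on the consistency of
$\ded\kappa<(\ded\kappa)^{\aleph_0}$, are not treated here.

\section{Preliminaries}

Theories are countable and complete, with infinite models. We work in a
monster model $\C$, as saturated and homogeneous as required, and $M,N$
denote small elementary submodels. The letters $\kappa\leq\lambda$ denote
infinite cardinals, and $x$ is always a single variable. Other variables and
parameters may be finite tuples. We write $a\equiv_A b$ for
$\tp(a/A)=\tp(b/A)$.

\subsection{Forking and dividing}

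We use the following elementary properties freely, along with the existence
of heirs and coheirs over models (see \cite{TZ}). A partial type that does
not fork over $M$ has a global completion that does not fork over $M$. A
global type forks if and only if it divides. A type finitely satisfiable in
$M$ does not fork over $M$. If $c\notin M$, then $x=c$ divides over $M$.

It will be useful to record the syntactic data in the definition of forking.

\begin{defn}
A \emph{scheme} is a tuple $s=(k,\psi_0(x,z_0),\dots,\psi_{m-1}(x,z_{m-1}))$,
where $k<\omega$ and the $\psi_l$ are formulas without parameters. We say
that $\varphi(x,b)$ \emph{$s$-forks} over $A$ if there are $c_{l,i}$, for
$l<m$ and $i<\omega$, such that
\begin{itemize}
\item $\varphi(x,b)\vdash\bigvee_{l<m}\psi_l(x,c_{l,0})$;
\item each set $\{\psi_l(x,c_{l,i})\mid i<\omega\}$ is $k$-inconsistent;
\item $c_{l,i}\equiv_A c_{l,0}$ for all $l$ and $i$.
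\end{itemize}
A \emph{certificate} for $(\varphi,s)$ is a formula $\chi(y,w)$ without
parameters such that, whenever $\chi(b,d)$ holds, $\varphi(x,b)$ does not
$s$-fork over any set containing $d$.
\end{defn}

There are countably many schemes, and a formula forks over $A$ exactly when
it $s$-forks over $A$ for some $s$.

\begin{lem}\label{lem:cert}
If $\varphi(x,b)$ does not fork over $A$, then for each scheme $s$ there are
a certificate $\chi$ for $(\varphi,s)$ and a finite tuple $d$ from $A$ such
that $\chi(b,d)$ holds.
\end{lem}

\begin{proof}
The three requirements on the $c_{l,i}$ form an inconsistent set of formulas
over $Ab$. Take a finite inconsistent subset, and let $d$ list the parameters
it uses in the third requirement. Replace $b$ in the first requirement by
$y$, and $d$ in the third by $w$. Let $\chi(y,w)$ say that the resulting
finite set has no solution.
\end{proof}

\subsection{The function $\ded$}

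\begin{lem}\label{lem:ded}
$\sup\{\cut(I)^{\aleph_0}\mid |I|\leq\lambda\}=(\ded\lambda)^{\aleph_0}$.
\end{lem}

\begin{proof}
This is clear if the supremum defining $\ded\lambda$ is attained. Otherwise
$\ded\lambda$ has uncountable cofinality, since a countable sum of linear
orders has at least as many initial segments as each summand. Every
$\omega$-sequence in $\ded\lambda$ is then bounded by some $\cut(I)$, so
$(\ded\lambda)^{\aleph_0}\leq\ded\lambda\cdot\sup_I\cut(I)^{\aleph_0}
=\sup_I\cut(I)^{\aleph_0}$.
\end{proof}

\begin{rem}\label{rem:order}
The list in the Main Theorem is weakly increasing. Only (3)${}\leq{}$(4) and
(11)${}\leq{}$(12) need comment. For infinite $\xi$ and $\theta$ we have
$\xi^{\theta}\leq\ded(\xi^{<\theta})$: in the lexicographic order, distinct
$\theta$-sequences in $\xi$ determine distinct initial segments of the
eventually zero sequences. In particular $\kappa^{\aleph_0}\leq\ded\kappa$.
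Next suppose $2^{\mu}<\lambda<\lambda^{\mu}$, and let $\xi\leq\lambda$ be
least with $\xi^{\mu}\geq\lambda$. Then $\zeta^{\mu}<\xi<\xi^{\mu}$ for all
$\zeta<\xi$, whence $\lambda^{\mu}=\xi^{\mu}=\xi^{\cof\xi}$ and
$\xi^{<\cof\xi}=\xi$ (see \cite[Theorem 5.20]{Jech}). So
$\lambda^{\mu}\leq\ded\lambda$. This gives (11)${}\leq{}$(12), which we will
not use.
\end{rem}

\section{Gaps}\label{sec:gaps}

We go through the seven pairs covered by part (A), in order.

\subsection{On (1)--(4)}

If $T$ is stable, then types over models are stationary, so
$f_T(\kappa,\lambda)=f_T(\kappa)$. By Fact \ref{fac:stable}, $f_T$ is then
one of (1), (2) and (3). If $T$ is unstable, then
$f_T(\kappa,\lambda)\geq f_T(\kappa)\geq\ded\kappa$ everywhere. This gives
the first three gaps.

\subsection{The gap between (6) and (7)}

The following results of Shelah and Poizat can be found in
\cite[Chapters 2 and 5]{Sim}.

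\begin{fact}\label{fac:NIP}
\leavevmode
\begin{itemize}
\item[(a)] Let $T$ be NIP. A global type that does not fork over $M$ is
$M$-invariant, and it is determined by the type over $M$ of its Morley
sequence of length $\omega$. For each formula $\varphi$ there are at most
$\ded|M|$ complete $\varphi$-types over $M$.
\item[(b)] Boolean combinations of NIP formulas are NIP. If $T$ has IP, then
so does some $\varphi(x,y)$ with $x$ a single variable.
\end{itemize}
\end{fact}

The lower bound below is the ultrafilter argument of Poizat \cite{Poi}, in
the form used in \cite{CKS}.

\begin{prop}\label{prop:IP}
If $T$ is NIP, then $f_T(\kappa,\lambda)\leq(\ded\kappa)^{\aleph_0}$. If $T$
has IP, then $f_T(\kappa,\lambda)\geq2^{\min\{\lambda,2^{\kappa}\}}$.
\end{prop}

\begin{proof}
In the NIP case there are at most $(\ded\kappa)^{\aleph_0}$ types in
countably many variables over a model of size at most $\kappa$, so Fact
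\ref{fac:NIP}(a) gives the bound.

In the IP case, choose a formula $\varphi(x,y)$, elements $a_i$ for
$i<\kappa$ and tuples $b_u$ for $u\subseteq\kappa$, with $\varphi(a_i,b_u)$
true exactly when $i\in u$. By Hausdorff's theorem there is an independent
family $H$ of $\min\{\lambda,2^{\kappa}\}$ subsets of $\kappa$. Take $M$ of
size $\kappa$ containing the $a_i$, and $N\succeq M$ of size $\lambda$
containing $b_u$ for $u\in H$. Every subset of $H$ is the trace of an
ultrafilter on $\kappa$. The limits of $\tp(a_i/N)$ along these ultrafilters
are $2^{|H|}$ distinct types, all finitely satisfiable in $M$.
\end{proof}

\subsection{Splitting chains}

Recall that a type \emph{splits} over $A$ if it contains a formula
$\varphi(x,a)\wedge\neg\varphi(x,b)$ with $a\equiv_A b$, where
$\varphi(x,y)$ has no parameters.

\begin{defn}
A \emph{splitting chain} of length $\theta$ over $M$ is a sequence
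$\gen{M_\alpha,\varphi_\alpha,a_\alpha,b_\alpha\mid\alpha<\theta}$ such that
\begin{itemize}
\item $M_\alpha$ is a model containing $M$ and all $a_\beta,b_\beta$ with
$\beta<\alpha$;
\item $a_\alpha\equiv_{M_\alpha}b_\alpha$;
\item $\{\varphi_\alpha(x,a_\alpha)\wedge\neg\varphi_\alpha(x,b_\alpha)\mid
\alpha<\theta\}$ does not fork over $M$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:few}
Let $M\preceq N$ with $|M|\leq\kappa$ and $|N|\leq\lambda$. If there is no
splitting chain of length $\theta$ over $M$, then
\[
|S^{\nf}(N,M)|\leq\sum_{\alpha<\theta}
\lambda^{|\alpha|}\cdot2^{2^{\kappa+|\alpha|}}.
\]
\end{lem}

\begin{proof}
Fix Skolem functions on $N$, to be used only for forming hulls. Given
$p\in S^{\nf}(N,M)$, build a chain recursively. Let $M_\alpha$ be the hull of
$Ma_{<\alpha}b_{<\alpha}$, and if $p$ splits over $M_\alpha$, let
$\varphi_\alpha,a_\alpha,b_\alpha$ witness this. By assumption we reach some
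$\alpha<\theta$ such that $p$ does not split over $M_\alpha$.

There are at most $\lambda^{|\alpha|}$ possibilities for $M_\alpha$. Given
$M_\alpha$, the type $p$ is determined by the set of pairs
$(\varphi,\tp(b/M_\alpha))$ with $\varphi(x,b)\in p$. There are at most
$2^{2^{\kappa+|\alpha|}}$ such sets.
\end{proof}

For a set $Z$ of sequences of the same length, a \emph{branching node} of $Z$
is the longest common initial segment of two distinct members of $Z$.

\begin{lem}\label{lem:many}
Suppose that there is a splitting chain of length $\theta$ over a countable
model $M$. If $Z\subseteq{}^{\theta}\lambda$ has at most $\lambda$ branching
nodes, then $f_T(\kappa,\lambda)\geq|Z|$ for every $\kappa\leq\lambda$.
\end{lem}

\begin{proof}
We first choose, by recursion on $\alpha<\theta$, tuples
$a'_\alpha,b'_\alpha$ and a sequence $I_\alpha$ of length $\lambda$. Writing
$A_\alpha=Ma'_{<\alpha}b'_{<\alpha}I_{<\alpha}$, we require that
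\begin{itemize}
\item $a'_{\leq\alpha}b'_{\leq\alpha}\equiv_M a_{\leq\alpha}b_{\leq\alpha}$;
\item both $\gen{a'_\alpha}^\frown I_\alpha$ and
$\gen{b'_\alpha}^\frown I_\alpha$ are indiscernible over $A_\alpha$.
\end{itemize}
At stage $\alpha$, move the given chain by an automorphism over $M$ so that
$a_{<\alpha}b_{<\alpha}=a'_{<\alpha}b'_{<\alpha}$. Take a model
$M'\supseteq M_\alpha A_\alpha$, and let $a'_\alpha b'_\alpha$ realize an
heir of $\tp(a_\alpha b_\alpha/M_\alpha)$ over $M'$. A parameter in $M'$
distinguishing $a'_\alpha$ from $b'_\alpha$ would yield one in $M_\alpha$, so
the two tuples have the same type over $M'$. Let $q$ be a global coheir of
this type, and let $I_\alpha$ be a Morley sequence of $q$ over
$M'a'_\alpha b'_\alpha$. Both sequences in the second requirement are then
Morley sequences of $q$ over $M'$, hence indiscernible over $M'$.

By the first requirement, some global type $p$, non-forking over $M$,
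contains every
$\varphi_\alpha(x,a'_\alpha)\wedge\neg\varphi_\alpha(x,b'_\alpha)$. It gives
$\varphi_\alpha(x,c)$ the same truth value for $\lambda$ many terms $c$ of
$I_\alpha$. Keep these terms, and put in front of them whichever of
$a'_\alpha,b'_\alpha$ gets the opposite value. After negating
$\varphi_\alpha$ if necessary, we have an $A_\alpha$-indiscernible sequence
$\gen{c_{\alpha,i}\mid i<\lambda}$ in $A_{\alpha+1}$ with
\[
\varphi_\alpha(x,c_{\alpha,i})\in p\iff i=0.
\]

For $i<\lambda$, choose $\sigma_{\alpha,i}\in\Aut(\C/A_\alpha)$ sending each
$c_{\alpha,j}$ to $c_{\alpha,i+j}$. Define $\tau_\rho\in\Aut(\C/M)$ for
$\rho\in{}^{\leq\theta}\lambda$, so that $\tau_\rho$ agrees with
$\tau_{\rho\rest\alpha}$ on $A_\alpha$, as follows. Let $\tau_\emptyset$ be
the identity, and let $\tau_{\rho^\frown i}=\tau_\rho\circ\sigma_{\alpha,i}$
when $\rho$ has length $\alpha$. At limits, extend the union of the maps
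$\tau_{\rho\rest\alpha}\rest A_\alpha$ to an automorphism.

For $\eta\in{}^{\theta}\lambda$, the type $p_\eta=\tau_\eta(p)$ does not fork
over $M$. If $\rho=\eta\rest\alpha$, then
$\tau_\eta(c_{\alpha,j})=\tau_\rho(c_{\alpha,\eta(\alpha)+j})$, and therefore
\[
\eta(\alpha)=\max\{i<\lambda\mid
\varphi_\alpha(x,\tau_\rho(c_{\alpha,i}))\in p_\eta\}.
\]
Take $N\succeq M$ of size at most $\lambda$ containing
$\tau_\rho(c_{\alpha,i})$ whenever $i<\lambda$ and $\rho$ is a branching node
of $Z$ of length $\alpha$. The types $p_\eta\rest N$, for $\eta\in Z$, are
pairwise distinct.
\end{proof}

\subsection{The gaps between (7), (8) and (9)}

\begin{prop}
\leavevmode
\begin{itemize}
\item[(a)] If $f_T(\kappa,\lambda)>2^{2^{\kappa}}$ for one pair
$\kappa\leq\lambda$, then $f_T(\kappa,\lambda)\geq\lambda$ for every pair.
\item[(b)] If $f_T(\kappa,\lambda)>\lambda+2^{2^{\kappa}}$ for one pair
$\kappa\leq\lambda$, then $f_T(\kappa,\lambda)\geq\lambda^{\aleph_0}$ for
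every pair.
\end{itemize}
\end{prop}

\begin{proof}
Let $\theta=1$ in (a) and $\theta=\omega$ in (b). Lemma \ref{lem:few} gives a
splitting chain of length $\theta$ over some $M$. Apply Lemma \ref{lem:cert}
to each scheme and each finite conjunction of the formulas of the chain. The
parameters obtained lie in a countable $M'\preceq M$, and our chain is a
splitting chain over $M'$. Now use Lemma \ref{lem:many} with
$Z={}^{\theta}\lambda$.
\end{proof}

\subsection{The gap between (11) and (12)}

We use the Erd\H{o}s--Rado theorem in the form
$\beth_{n-1}(\mu)^+\to(\mu^+)^n_\mu$, for $\mu$ infinite and $n\geq1$.

\begin{lem}\label{lem:stretch}
Suppose that there is a splitting chain of length
$\theta=\beth_{\omega_1}(\kappa)$ over a model $M$ of size at most $\kappa$.
Then for every $\lambda$ there is one of length $\lambda$ over a countable
model.
\end{lem}

\begin{proof}
Since $\cof\theta>\aleph_0$, we may pass to a subsequence on which
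$\varphi_\alpha$ is a fixed formula $\varphi$. For an increasing $n$-tuple
$\bar\alpha$ of indices, write
\[
\varphi^n(x,c_{\bar\alpha})=\bigwedge_{\alpha\in\bar\alpha}
\bigl(\varphi(x,a_\alpha)\wedge\neg\varphi(x,b_\alpha)\bigr),
\qquad c_{\bar\alpha}=\gen{a_\alpha b_\alpha\mid\alpha\in\bar\alpha}.
\]
Let $\gen{(n_j,s_j)\mid j<\omega}$ list all pairs of a positive integer and a
scheme. We choose certificates $\chi_j$ for $(\varphi^{n_j},s_j)$ so that the
following holds for every $m<\omega$.
\begin{itemize}
\item[$(*)_m$] For each $\varepsilon<\omega_1$ there are $J\subseteq\theta$
with $|J|\geq\beth_\varepsilon(\kappa)$ and tuples $d_0,\dots,d_{m-1}$ from
$M$, such that $\chi_j(c_{\bar\alpha},d_j)$ holds for all $j<m$ and all
increasing $n_j$-tuples $\bar\alpha$ from $J$.
\end{itemize}
The case $m=0$ is trivial. Assume $(*)_m$, fix $\varepsilon$, and take $J$
and $d_0,\dots,d_{m-1}$ for $\varepsilon+n_m$. Colour each increasing
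$n_m$-tuple $\bar\alpha$ from $J$ by a pair $(\chi,d)$ which Lemma
\ref{lem:cert} provides for $\varphi^{n_m}(x,c_{\bar\alpha})$ and $s_m$ over
$M$. There are at most $\kappa$ colours, so there is a homogeneous subset of
size $\beth_\varepsilon(\kappa)$, say of colour
$(\chi^\varepsilon,d^\varepsilon)$. The language is countable, so one formula
occurs as $\chi^\varepsilon$ for cofinally many $\varepsilon<\omega_1$.
Taking it as $\chi_m$ gives $(*)_{m+1}$.

Now add constants $a'_\alpha,b'_\alpha,d'_j$ and unary predicates
$U,U_\alpha$, for $\alpha<\lambda$ and $j<\omega$. Add to $T$ first-order
axioms saying, with reference to the original language, that
\begin{itemize}
\item $U$ is an elementary submodel containing every $d'_j$;
\item $U_\alpha$ is an elementary submodel containing
$Ua'_{<\alpha}b'_{<\alpha}$, and $a'_\alpha\equiv_{U_\alpha}b'_\alpha$;
\item $\chi_j(c'_{\bar\alpha},d'_j)$ holds for every $j$ and every increasing
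$n_j$-tuple $\bar\alpha$ from $\lambda$.
\end{itemize}
Any finitely many axioms are satisfied by a part of the given chain, by
$(*)_m$ for large $m$. So there is a model, which we may take inside $\C$.
Let $M'\preceq U$ be countable and contain all the $d'_j$. The certificates
ensure that no $\varphi^n(x,c'_{\bar\alpha})$ forks over $M'$. Thus
$\gen{U_\alpha,\varphi,a'_\alpha,b'_\alpha\mid\alpha<\lambda}$ is a splitting
chain over $M'$.
\end{proof}

\begin{prop}
If $f_T(\kappa,\lambda)>\lambda^{<\beth_{\omega_1}(\kappa)}$ for one pair
$\lambda\gg\kappa$, then $f_T(\kappa,\lambda)\geq\ded\lambda$ for every pair
$\kappa\leq\lambda$.
\end{prop}

\begin{proof}
For the given pair, $\theta=\beth_{\omega_1}(\kappa)$ is a strong limit
cardinal with $\kappa<\theta\leq\lambda$. So the bound in Lemma
\ref{lem:few} is at most $\lambda^{<\theta}$, and there is a splitting chain
of length $\theta$ over a model of size at most $\kappa$. By Lemma
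\ref{lem:stretch} there are chains of every length over countable models.

Now let $\kappa\leq\lambda$ be arbitrary, and let
$I=\{i_\alpha\mid\alpha<\lambda\}$ be a linear order of size $\lambda$. The
characteristic functions of its initial segments form a set
$Z\subseteq{}^{\lambda}2$. Suppose that two initial segments first differ at
index $\alpha$. As exactly one contains $i_\alpha$, for $\beta<\alpha$ they
contain $i_\beta$ if and only if $i_\beta<i_\alpha$. So $Z$ has at most one
branching node of each length, and Lemma \ref{lem:many} gives
$f_T(\kappa,\lambda)\geq\cut(I)$. Take the supremum over $I$.
\end{proof}

This completes the proof of part (A).

\section{Examples}\label{sec:examples}

\subsection{Examples of (1)--(6)}

Stable theories provide (1), (2) and (3), by Fact \ref{fac:stable}.

The theory of dense linear orders without endpoints is NIP and unstable. An
$M$-invariant global extension of a non-realized $1$-type over $M$ must put
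$x$ on the same side of all realizations of that type. So there are at most
two such extensions, and Facts \ref{fac:stable} and \ref{fac:NIP} give
$f_T(\kappa,\lambda)=\ded\kappa$.

For (6), take the model completion of the theory of linear orders $<_n$,
$n<\omega$, on one set. It is NIP by quantifier elimination. Given a linear
order $I$ of size $\kappa$, interpret every $<_n$ as the order of $I$, and
embed the result in a model $M$ of size $\kappa$. A new point may have an
arbitrary initial segment of $I$ below it in each of the orders, so
$|S_1(M)|\geq\cut(I)^{\aleph_0}$. By Lemma \ref{lem:ded} and Proposition
\ref{prop:IP}, $f_T(\kappa,\lambda)=(\ded\kappa)^{\aleph_0}$. These two
examples are the ones used in \cite{CKS}.

\subsection{Example of (7)}

The \emph{generic partial order} is the Fra\"{\i}ss\'e limit of the finite
partial orders. Its theory eliminates quantifiers, and every small partial
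order extending a subset $A$ of $\C$ embeds in $\C$ over $A$.

\begin{prop}
For the theory of the generic partial order,
$f_T(\kappa,\lambda)=2^{\min\{\lambda,2^{\kappa}\}}$.
\end{prop}

\begin{proof}
Let $a\equiv_M b$ be distinct elements, so that neither lies in $M$. In the
partial order $M\cup\{a\}$, replace the point $a$ by copies $\{a_i,b_i\}$,
$i<\omega$, of the partial order $\{a,b\}$, with $a_i,b_i$ below $a_j,b_j$
whenever $i<j$. Each new point is related to $M$ as $a$ was. The result is a
partial order, and after embedding it in $\C$ over $M$ we have
$a_ib_i\equiv_M ab$. For $i<j$, the formula $a_j<x$ implies $b_i<x$. Hence
\[
a<x\wedge\neg(b<x)\quad\text{divides over }M,
\]
and dually so does $x<a\wedge\neg(x<b)$. It follows that a type in
$S^{\nf}(N,M)$ is either realized in $M$ or determined by a function from
$S_1(M)$ to $\{\text{below},\text{above},\text{incomparable}\}$. So
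$f_T(\kappa,\lambda)\leq\min\{2^{\lambda},2^{2^{\kappa}}\}$. The formula
$x<y$ has IP, since a new point can lie above any prescribed part of an
antichain and no other part. Proposition \ref{prop:IP} gives equality.
\end{proof}

\subsection{Circularization with named orders}

A \emph{circular order} is a ternary relation of the form
$u<v<w\vee v<w<u\vee w<u<v$ for some linear order $<$. This is a universal
condition on the relation. A circular order can be \emph{cut} at any of its
points: it comes from a unique linear order in which that point is least.

We start from the language $L_0$ with sorts $X$ and $P_n$ for $n<m$, where
$m$ is $1$ or $\omega$. For each $n$ it has a binary relation on $P_n$,
written $<$, and a relation between $X$ and $P_n$, written $R$. Fix one of
the formulas $\gamma(x,y,z)$ in the table below, where $y$ and $z$ may range
over any one sort $P_n$. Call a subset $S$ of a linear order \emph{allowed}
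if $\gamma$ is false for all $y,z$ when $R(x,-)$ is read as membership in
$S$. Put
\[
g_m(\lambda)=\sup_{|I|\leq\lambda}
|\{S\subseteq I\mid S\text{ is allowed}\}|^{|m|}.
\]
The values are as follows, using Lemma \ref{lem:ded} in the second row.
\[
\begin{array}{l|l|c|c}
\gamma(x,y,z)&\text{allowed sets}&g_1(\lambda)&g_\omega(\lambda)\\ \hline
y\neq z\wedge R(x,y)\wedge R(x,z)&\text{sets of size at most }1
 &\lambda&\lambda^{\aleph_0}\\
y<z\wedge\neg R(x,y)\wedge R(x,z)&\text{initial segments}
 &\ded\lambda&(\ded\lambda)^{\aleph_0}\\
y\neq y&\text{all sets}&2^{\lambda}&2^{\lambda}
\end{array}
\]
In each row, the allowed subsets of a suborder are exactly the traces of the
allowed subsets of the whole order. We will construct a theory with spectrum
$g_m(\lambda)$.

\begin{defn}
A quantifier-free formula $\delta(x,\bar y)$ is \emph{admissible} if either
$x$ is not of sort $X$, or $\delta$ has a conjunct $\gamma(x,y,z)$ with $y,z$
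among $\bar y$.

Form $L_{k+1}$ from $L_k$ by adding, for each admissible $L_k$-formula
$\delta(x,\bar y)$ not yet treated,
\begin{itemize}
\item a sort $E_\delta$;
\item a tuple $\pi$ of unary functions from $E_\delta$ to the sorts of
$\bar y$;
\item a relation $C(e,u,v,w)$, with $e$ of sort $E_\delta$ and $u,v,w$ of the
sort of $x$.
\end{itemize}
The symbols $\pi$ and $C$ depend on $\delta$. Let $L=\bigcup_kL_k$. For an
element $e$ of sort $E_\delta$ in an $L$-structure, put
\[
D(e)=\{c\mid\delta(c,\pi(e))\}\setminus\gen{e},
\]
where $\gen{e}$ is the substructure generated by $e$. Let $K$ be the class of
$L$-structures, with empty sorts permitted, in which $<$ linearly orders each
$P_n$, and each $C(e,-,-,-)$ is a circular order on $D(e)$ that holds of no
other triples.
\end{defn}

All functions are unary, so a union of substructures is a substructure. Only
finitely many functions leave a given sort, and they lead to sorts from
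earlier stages. A finite tuple of variables therefore has finitely many
terms. It also has finitely many atomic formulas, since only finitely many
relation symbols have all their arguments in a given finite set of sorts. In
particular $x\in D(e)$ is a quantifier-free condition, and $K$ is a locally
finite universal class.

\begin{lem}\label{lem:amalg}
Let $B_i\in K$ be a family of structures, any two of which meet in the same
substructure $A$. Then $\bigcup_iB_i$ carries a structure in $K$ extending
every $B_i$. For a given $e\in A$ with $D^A(e)=\emptyset$, the order named by
$e$ may be any circular order on $\bigcup_iD^{B_i}(e)$ extending the given
ones.
\end{lem}

\begin{proof}
The functions are already defined on the union. Take the union of the
relations $R$, and amalgamate the linear orders on each $P_n$. Suppose that
the $L_k$-relations have been defined, and let $e$ belong to a sort added in
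$L_{k+1}$. Then $D(e)$ is determined, and $D(e)\cap B_i=D^{B_i}(e)$ whenever
$e\in B_i$.

If $e\notin A$, only one $B_i$ contains $e$, and we extend its circular order
to $D(e)$ in any way. If $e\in A$, then $D(e)=\bigcup_iD^{B_i}(e)$, and these
circles meet pairwise in $D^A(e)$. When $D^A(e)$ is nonempty, cut all the
circles at one of its points and amalgamate the resulting linear orders. When
it is empty, any common extension will do, and one is obtained by cutting
each circle anywhere and concatenating.
\end{proof}

The finite members of $K$ thus form a hereditary class with countably many
isomorphism types, amalgamation, and joint embedding (take $A=\emptyset$). By
Fra\"{\i}ss\'e's theorem \cite[Section 7.1]{Hod}, they are the age of a
countable ultrahomogeneous structure. Let $T$ be its theory. In that
structure every definable set is a union of quantifier-free types, of which
there are finitely many in the given variables. So $T$ eliminates
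quantifiers. By compactness, every small $B\in K$ extending a substructure
$A$ of $\C$ embeds in $\C$ over $A$.

\begin{lem}\label{lem:forks}
If $\delta$ is admissible and $\delta(x,\bar b)$ has no solution in $M$, then
it forks over $M$.
\end{lem}

\begin{proof}
Adjoin to $\gen{\bar b}$ a point $e$ of sort $E_\delta$ with
$\pi(e)=\bar b$, naming an arbitrary circular order on $D(e)$. Its sort comes
from a later stage than those of $\gen{\bar b}$, so $e$ belongs to no
$D(e')$, and the result is in $K$. We may therefore take $e\in\C$. The
substructure $A=M\cup\gen{e}$ is disjoint from $D(e)$, now computed in $\C$.

The formulas $x=c$, for $c$ a solution of $\delta(x,\bar b)$, divide over
$M$. So we may assume that there are distinct $c,d\in D(e)$. All but finitely
many solutions lie in one of the arcs $C(e,c,x,d)$ and $C(e,d,x,c)$. By
symmetry it suffices to show that the first arc divides over $M$.

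Take copies $B_i=A\cup\gen{c_i,d_i}$, $i<\omega$, of $A\cup\gen{c,d}$,
disjoint over $A$. Cut $D^{B_i}(e)$ at $c_i$ and concatenate, so that
$c_0,d_0,c_1,d_1,\dots$ occur around the circle in this order. Apply Lemma
\ref{lem:amalg} with this choice, and embed the result in $\C$ over $A$. Then
$ec_id_i\equiv_M ecd$, and the arcs $C(e,c_i,x,d_i)$ are pairwise disjoint.
\end{proof}

Let $S=\gen{S_n\mid n<m}$, with $S_n$ an allowed subset of $P_n(\C)$. For $x$
of sort $X$, let $p_S(x)$ say that $x$ is distinct from every element of
$X(\C)$, that $R(x,b)$ holds exactly for $b\in\bigcup_nS_n$, and that every
instance of a relation $C$ involving $x$ is false. No function symbol has
domain $X$, so this decides every atomic formula in $x$ over $\C$.

\begin{lem}\label{lem:special}
Each $p_S$ determines a global type that does not fork over $\emptyset$.
\end{lem}

\begin{proof}
Let $\bar a$ enumerate a finite substructure without repetitions, and let
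$q(x,\bar a)$ be the part of $p_S$ over $\bar a$. We show that
$\bigcup_iq(x,\bar a_i)$ is consistent for every indiscernible sequence
$\gen{\bar a_i\mid i<\omega}$ with $\bar a_0=\bar a$. By quantifier
elimination, this gives both consistency and non-dividing of $p_S$.

Adjoin a point $x$ of sort $X$ to the substructure $B=\bigcup_i\bar a_i$. Put
it in no relation $C$, and let $R(x,a_{i,l})$ hold if and only if
$R(x,a_{0,l})\in p_S$. This is well defined, since by indiscernibility
$a_{i,l}=a_{j,l'}$ implies $l=l'$. For an element $e\in B$ of a sort
$E_\delta$, the tuple $\pi(e)$ lies within a single $\bar a_i$. No instance
$\gamma(x,b,c)$ with $b,c$ from a single $\bar a_i$ is true, because the
$S_n$ are allowed. By admissibility, $x$ belongs to no $D(e)$. Hence
$B\cup\{x\}\in K$, and it embeds in $\C$ over $B$.
\end{proof}

\begin{thm}\label{thm:types}
A global $1$-type of $T$ does not fork over $M$ if and only if it is finitely
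satisfiable in $M$ or is one of the $p_S$.
\end{thm}

\begin{proof}
Types of both kinds are non-forking. Conversely, let $p$ be non-forking over
$M$ and contain a quantifier-free $\psi(x,\bar b)$ with no solution in $M$.
Then $p$ is not realized in $\C$. By Lemma \ref{lem:forks}, $\psi$ is not
admissible, so $x$ is of sort $X$. The same lemma, applied to
$\psi\wedge\gamma$, shows that $p$ contains no instance of $\gamma$. Thus
each $S_n=\{b\in P_n(\C)\mid R(x,b)\in p\}$ is allowed. Moreover $p$ implies
$x\notin D(e)$ for every $e$, so it puts $x$ in no relation $C$. Hence
$p=p_S$.
\end{proof}

\subsection{Examples of (8), (9), (12), (14) and (16)}

\begin{prop}
For each choice of $\gamma$ and $m$ there is a countable complete one-sorted
theory whose spectrum is $g_m(\lambda)$ for all $\lambda\geq2^{2^{\kappa}}$.
\end{prop}

\begin{proof}
First consider the theory $T$ above, counting $1$-types in all sorts. Let
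$M\preceq N$, with $|M|\leq\kappa$ and $|N|\leq\lambda$. The members of
$S^{\nf}(N,M)$ are the restrictions of the types in Theorem
\ref{thm:types}. A type finitely satisfiable in $M$ is determined by an
ultrafilter on $M$, so there are at most $2^{2^{\kappa}}$ of these. The
restrictions of the $p_S$ correspond bijectively to sequences of allowed
subsets of the orders $P_n(N)$. Given any linear order of size at most
$\lambda$, we can choose $N$ so that it embeds in every $P_n(N)$. Therefore
\[
g_m(\lambda)\leq f_T(\kappa,\lambda)\leq g_m(\lambda)+2^{2^{\kappa}}.
\]
Since $g_m(\lambda)\geq\lambda$, the two bounds agree when
$\lambda\geq2^{2^{\kappa}}$.

To obtain one sort, take the disjoint union of the sorts, name each by a
unary predicate, and replace the functions by their graphs. A model of the
resulting theory is a model of $T$ together with a set, possibly empty, of
points lying in no sort and in no relation. Types and dividing within the old
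sorts are unchanged. Outside them, a non-forking type is either realized in
$M$ or is the unique non-realized type. This adds at most $\kappa$ types, so
the spectrum is the same.
\end{proof}

The table of values of $g_m$ now gives the five remaining examples, which
completes the proof of the Main Theorem.

\end{document}
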